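\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsfonts,amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\kk}{\Bbbk}
\newcommand{\kb}{\overline{\Bbbk}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Reg}{\operatorname{Reg}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
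\newtheorem{nota}[thm]{Notation}

\begin{document}

\title[Regularity and torus actions]{Regularity and torus actions on Fano type varieties with large abelian symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $(X,B)$ be a Calabi--Yau pair of bounded dimension and index on a Fano type variety, and suppose that $(\Zz/m)^k$ acts faithfully on it for some large $m$. Moraga proved that the regularity of $(X,B)$ is at least $k-1$, and such actions were expected to come from a torus acting on a birational model. We prove this expectation when the regularity equals $k-1$: the pair is then equivariantly crepant to the product of a toric pair and a klt pair. We also show that it fails when the regularity equals $k$. For all $n\geq 3$ and $1\leq k\leq n-1$ there are counterexamples on klt Fano $n$-folds which are not even ruled.
\end{abstract}

\maketitle

\tableofcontents

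\section{Introduction}\label{sec: introduction}

The ground field is $\Cc$ unless another one is specified.

The \emph{regularity} $\reg(X,B)$ of a log canonical pair is the dimension of its dual complex. The \emph{complete regularity} $\Reg(X)$ of a Fano type variety is the largest regularity of a Calabi--Yau pair $(X,B)$. Both invariants go back to Shokurov \cite{Sho00}, and they control finite symmetry. A finite group acting faithfully on a Fano type variety has an abelian subgroup whose index is bounded in terms of the dimension \cite{PS16,Bir21}. For abelian groups, Moraga \cite[Theorem 6]{Mor21} proved that
\begin{equation}\label{eq: moraga}
\reg(X,B)\geq k-1
\end{equation}
whenever $(X,B)$ is a Calabi--Yau pair on a Fano type variety and $(\Zz/m)^k\subset\Aut(X,B)$, where $m$ is large compared with $\dim X$ and the index of $K_X+B$.

The obvious source of such groups is the torsion of an algebraic torus. The torus, however, may only be visible on another birational model.

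\begin{ex}\label{ex: product}
Let $\Sigma:=\{0\}+\{\infty\}$ on $\Pp^1$, and let $(S,B_S)$ be a klt Calabi--Yau pair with $S$ of Fano type. Then $(\Pp^1,\Sigma)^k\times(S,B_S)$ has regularity $k-1$ and carries an action of $(\Zz/m)^k$ for every $m$. Thus \eqref{eq: moraga} is sharp.
\end{ex}

\begin{ex}
Blow up $(\Pp^1,\Sigma)^2$ at the points $(\zeta,0)$ and $(0,\zeta)$ with $\zeta^m=1$. We obtain a Calabi--Yau pair on a Fano type surface. The group $(\Zz/m)^2$ acts on this pair, but no torus does. The torus reappears when the exceptional curves are contracted.
\end{ex}

This leads to the following problem.

\begin{ques}\label{ques: main}
Let $X$ be a Fano type variety of dimension $n$ and let $G\cong(\Zz/m)^k$ be a subgroup of $\Aut(X)$, where $m$ is large compared with $n$. After an equivariant birational modification, does a subgroup of bounded index of $G$ lie in a torus acting on $X$? Can the torus be chosen to preserve a given $G$-invariant Calabi--Yau structure of bounded index?
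\end{ques}

Moraga answered the first question affirmatively for $n=2$ \cite[Theorems 1, 2]{Mor20a} and for $k=n$ \cite[Theorem 2]{Mor20b}, with a torus that preserves a suitable complement. The introduction of \cite{Mor20a} states the expectation that the results for surfaces extend to all dimensions. For arbitrary $k$, Moraga showed that large abelian groups produce conic fibrations inside a tower of fibrations \cite{Mor24}, and that they come from a torus acting on the \emph{base} of a fibration. See \cite[Theorem 8.4]{Mor26} and the subsequent discussion about lifting this torus to the total space.

We show that the answer to Question \ref{ques: main} is governed by \eqref{eq: moraga}. It is positive when equality holds, and it can be negative as soon as the regularity is one larger.

\medskip
\noindent\textbf{Minimal regularity and torus actions.}
Our first theorem says that, up to crepant birational equivalence, Example \ref{ex: product} is the only way to have equality in \eqref{eq: moraga}.

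\begin{thm}\label{thm: product}
For positive integers $n$ and $N$ there is a constant $C=C(n,N)$ with the following property.

Let $(X,B)$ be a Calabi--Yau pair of dimension $n$ such that $X$ is of Fano type and $NB$ is integral. Let $G\subset\Aut(X,B)$ be a finite abelian group and put $r:=\reg(X,B)+1$. Assume that $r\geq1$ and that every subgroup of $G$ generated by $r-1$ elements has index greater than $C$. Then there is a $G$-equivariant crepant birational map
$$(X,B)\dashrightarrow(\Pp^1,\Sigma)^r\times(S,B_S)$$
such that:
\begin{enumerate}
\item $(S,B_S)$ is a klt Calabi--Yau pair and $S$ is of Fano type.
\item $G$ acts factorwise, and it acts on each $\Pp^1$ through a character.
\item The subgroup of $G$ acting trivially on $S$ has index at most $C$. It is contained in the torus $\Gm^r$ of the first factor.
\end{enumerate}
\end{thm}

The hypothesis on $G$ holds for $G=(\Zz/m)^r$ with $m>C$. When $r=n$, the variety $S$ is a point and we get a crepant toric model, as in \cite[Theorem 2]{Mor20b}. For $r<n$, the new point is that a torus found on the base of a fibration can be lifted. We have the following consequence for varieties without a given boundary.

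\begin{cor}\label{cor: complete regularity}
For a positive integer $n$ there is a constant $C=C(n)$ with the following property. Let $X$ be a Fano type variety of dimension $n$ and let $G\cong(\Zz/m)^k$ be a subgroup of $\Aut(X)$, where $k\geq1$ and $m>C$. Then at least one of the following holds.
\begin{enumerate}
\item $\Reg(X)\geq k$.
\item $X$ is $G$-equivariantly birational to $(\Pp^1)^k\times S$ with $S$ of Fano type, and a subgroup of $G$ of index at most $C$ lies in $\Gm^k$.
\end{enumerate}
In particular, $\Reg(X)\geq k$ if $X$ is not ruled.
\end{cor}

\medskip
\noindent\textbf{Non-ruled Fano varieties with large symmetry.}
A variety with a non-trivial $\Gm$-action is ruled. Our second theorem therefore shows that the regularity assumption in Theorem \ref{thm: product} cannot be relaxed, even if one forgets the boundary and the equivariance in the conclusion.

\begin{thm}\label{thm: nonruled}
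Let $n\geq3$, let $m=2e+1>4n$ be an odd integer, and let
$$X_{n,m}:=\left\{t_0x^2+t_1y^2=t_0^m+\dots+t_{n-1}^m\right\}\subset\Pp(1^n,e,e).$$
Then:
\begin{enumerate}
\item $X_{n,m}$ is a klt Fano variety of dimension $n$.
\item For each $1\leq k\leq n-1$ there is a Calabi--Yau pair $(X_{n,m},B)$ such that
$$2(K_{X_{n,m}}+B)\sim0,\qquad\reg(X_{n,m},B)=k,\qquad(\Zz/m)^k\subset\Aut(X_{n,m},B).$$
\item $X_{n,m}$ is not ruled. In particular, no variety birational to $X_{n,m}$ has a non-trivial $\Gm$-action.
\end{enumerate}
\end{thm}

Combining this with \cite{Mor20a,Mor20b}, for $1\leq k\leq n$ the first part of Question \ref{ques: main} has a positive answer for all $X$ if and only if $k=n$ or $n\leq2$. In particular, \cite[Theorem 1]{Mor20a} does not extend to any dimension $n\geq3$.

Fano threefolds obtained from conic bundles in this way were used by Lin \cite{Lin03} to prove birational unboundedness. As in that paper, the birational input is Sarkisov's method \cite{Sar82}. What we add is the symmetry and the control of the regularity.

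\subsection*{Structure of the paper}
Section \ref{sec: preliminaries} contains our conventions and the results that we quote. Section \ref{sec: towers} builds an equivariant tower of fibrations and compares it with the regularity. Section \ref{sec: torus} lifts torus actions along this tower and proves Theorem \ref{thm: product} and Corollary \ref{cor: complete regularity}. Section \ref{sec: nonruled}, which is independent of Sections \ref{sec: towers} and \ref{sec: torus}, proves Theorem \ref{thm: nonruled}.

\section{Preliminaries}\label{sec: preliminaries}

Our terminology for singularities and for the minimal model program follows \cite{KM98,BCHM10}. Varieties are normal and projective unless we say otherwise, and boundaries have rational coefficients.

\subsection{Basic notation}

\begin{defn}
A \emph{contraction} is a surjective morphism of varieties with connected fibers. A birational map $X\dashrightarrow X'$ \emph{extracts} the prime divisors on $X'$ that are exceptional over $X$. A variety is \emph{ruled} if it is birational to $\Pp^1\times Y$ for some $Y$.

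A variety $X$ is \emph{of Fano type} if $-(K_X+\Delta)$ is ample for some klt pair $(X,\Delta)$. One may equivalently require $-(K_X+\Delta)$ to be nef and big.
\end{defn}

Being of Fano type is preserved by contractions, by finite quotients, and by birational maps that extract no divisor (cf.\ \cite[Lemma 2.8]{PS09}, \cite{FG12}).

Let a finite group $G$ act on a Fano type variety $X$ which is \emph{$G\Qq$-factorial}, i.e.\ $X/G$ is $\Qq$-factorial. For any invariant divisor $D$ we can run an equivariant $D$-MMP: run the corresponding MMP on $X/G$ \cite[Corollary 1.3.2]{BCHM10} and normalize in $\Cc(X)$. It ends with a model on which $D$ is semi-ample or with a Mori fiber space.

\begin{nota}
Let $G$ be a finite abelian group. If $G$ acts on $Z$, then $G_Z$ is its image in $\Aut(Z)$. For $j\geq0$, let $i_j(G)$ be the least index of a subgroup generated by at most $j$ elements. Thus $i_0(G)=|G|$. Lifting generators shows that
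\begin{equation}\label{eq: index}
i_{a+b}(G)\leq i_a(G')\cdot i_b(G/G')
\end{equation}
for every subgroup $G'\subset G$.
\end{nota}

\subsection{Pairs}

\begin{defn}
A \emph{Calabi--Yau pair} is an lc pair $(X,B)$ with $B\geq0$ and $K_X+B\sim_\Qq0$. Let $(Y,B_Y)$ be a crepant log resolution of an lc sub-pair $(X,B)$. Then $\reg(X,B)+1$ is the largest number of components of $B_Y$ with coefficient $1$ that pass through a point. It does not depend on $Y$ \cite{dFKX17}. In particular, a klt pair has regularity $-1$.
\end{defn}

It is convenient to describe crepant classes by differential forms. Let $L$ be a function field of transcendence degree $n$ and let $0\neq\omega\in(\Omega^n_L)^{\otimes N}$. On each model $Y$ of $L$ put $B_Y:=-\frac1N\ddiv_Y\omega$. The sub-pairs $(Y,B_Y)$ are crepant to each other, and their log discrepancy function on divisorial valuations is
$$A(c\cdot\ord_E)=c\left(1+\tfrac1N\ord_E\omega\right).$$

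If $\omega$ is pulled back to a finite extension of $L$, then $A(v)=A(v|_L)$. The same holds for quasi-monomial valuations. In the lc case, $\reg+1$ is the largest rational rank of a quasi-monomial valuation with $A(v)=0$ (cf.\ \cite[Section 5]{JM12}). Hence log canonicity and regularity do not change under finite extensions. Note also that $\reg+1$ is additive in products.

\begin{defn}
Let $G$ be a finite abelian group. A \emph{$G$-pair of index $N$} is a Calabi--Yau pair $(X,B)$ with an action of $G$, not necessarily faithful, such that $X$ is of Fano type and $B=-\frac1N\ddiv\omega$ for a $G$-invariant rational $N$-canonical form $\omega$. A \emph{model} of $(X,B)$ is a $G$-pair with the same function field, action, and form.
\end{defn}

\begin{lem}\label{lem: invariant form}
Let $(X,B)$ be a Calabi--Yau pair of dimension $n$ with $X$ of Fano type and $NB$ integral, and let $G\subset\Aut(X,B)$ be a finite abelian group. Then $(X,B)$ is a $G$-pair of index $N'$, where $N'$ depends only on $n$ and $N$.
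\end{lem}
\begin{proof}
The crepant quotient $(X/G,\overline B)$ is a Calabi--Yau pair on a Fano type variety. Its coefficients have the form $1-\frac{1-b}{j}$ with $b\in\frac1N\Zz\cap[0,1]$ and $j\in\Zz_{>0}$. By \cite[Theorem 1.7]{Bir19} there is $\overline B^+\geq\overline B$ with $N'(K_{X/G}+\overline B^+)\sim0$, where $N'$ depends only on $n$ and $N$. As $\overline B^+-\overline B\equiv0$, the two boundaries agree. Now pull back the $N'$-canonical form with divisor $-N'\overline B$.
\end{proof}

\subsection{Canonical bundle formula}

Let $(X,B)$ be a Calabi--Yau pair and $f\colon X\to Z$ a contraction with $\dim Z>0$. For a prime divisor $D$ over $Z$ we set
$$a(D):=\min\left\{A(v)\ \middle|\ v\text{ is a divisorial valuation of }\Cc(X)\text{ and }v|_{\Cc(Z)}=\ord_D\right\}.$$
This is the lc threshold of the pullback of $D$ over the generic point of $D$. We call $D$ an \emph{lc place} if $a(D)=0$. The \emph{discriminant} on a birational model $Z'$ of $Z$ is $B_{Z'}:=\sum_{D\subset Z'}(1-a(D))D$. Since $B\geq0$, we have $B_Z\geq0$.

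Write $K_X+B\sim_\Qq f^*(K_Z+B_Z+M_Z)$. For a resolution $\pi\colon Z'\to Z$, define $M_{Z'}$ by
$$K_{Z'}+B_{Z'}+M_{Z'}=\pi^*(K_Z+B_Z+M_Z).$$
We will use the following known results.

\begin{thm}\label{thm: quoted}
With the notation above:
\begin{enumerate}
\item \textup{(\cite{Amb04}, \cite[Theorem 3.6]{FG14})} $M_{Z'}$ is nef for every sufficiently high resolution $Z'$.
\item \textup{(\cite[Proposition 6.3]{Bir19})} Assume that $X$ is of Fano type and $NB$ is integral. There is a positive integer $q$, depending only on $\dim X$ and $N$, and a choice of $M_Z$, such that $q(K_X+B)\sim qf^*(K_Z+B_Z+M_Z)$ and $qM_{Z'}$ is Cartier for every sufficiently high $Z'$.
\item \textup{(\cite[Theorem 3.3]{Amb05})} Assume that $Z$ is a curve, the generic fiber is klt, and $\deg M_Z=0$. Then the generic fiber, with its boundary, becomes constant over a finite extension of $\Cc(Z)$.
\item \textup{(\cite[Proposition 4.6]{Amb05})} If $(X,B)$ is klt, then $\Aut^0(X,B)$ is an abelian variety.
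\item \textup{(\cite[Theorem 4.40]{Kol13})} Assume that $(X,B)$ is dlt. If $V,V'$ are lc centers with $f(V')\subset f(V)$, then $V$ contains an lc center with image $f(V')$.
\end{enumerate}
\end{thm}

For (5), one applies the cited theorem at the generic point of $f(V')$ and uses that $\Pp^1$-linked centers have the same image.

\begin{lem}\label{lem: base}
There is a positive integer $q=q(n,N)$ with the following property. Let $(X,B)$ be a $G$-pair of index $N$ and dimension at most $n$, let $X\to Z$ be an equivariant contraction, and let $D$ be a prime divisor over $Z$.
\begin{enumerate}
\item If the inertia group of $D$ in $G_Z$ contains an element of order $e$, then $a(D)\in\frac eq\Zz$. In particular, $a(D)\in\frac1q\Zz$.
\item If $K_Z$ is $\Qq$-Cartier, then $a(D)$ is at most the log discrepancy $a(D,Z,0)$.
\item Let $\mathcal S$ be a finite $G$-stable set of lc places that are exceptional over $Z$. There is an equivariant birational morphism $Y\to Z$ whose exceptional divisors are the members of $\mathcal S$, such that $Y$ is $G\Qq$-factorial and of Fano type.
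\end{enumerate}
\end{lem}
\begin{proof}
(1) The form $\omega$ descends to $X/G$ and defines a Calabi--Yau pair $(X/G,\overline B)$ with $N(K_{X/G}+\overline B)\sim0$. Apply Theorem \ref{thm: quoted}(2) to the contraction $X/G\to U:=Z/G$, with $q$ divisible by $N$. The pullback of $q(K_U+B_U+M_U)$ is the divisor of a rational function. This function is constant on the generic fiber, so $q(K_U+B_U+M_U)$ is principal. Hence $qB_{U'}$ is integral on every sufficiently high resolution $U'$ of $U$.

The restriction of $\ord_D$ to $\Cc(U)$ is $e'\ord_{\overline D}$, where $e'$ is the order of the inertia group. Since $A$ is $G$-invariant and compatible with finite extensions, $a(D)=e'a(\overline D)\in\frac{e'}q\Zz$. Finally, $e$ divides $e'$.

(2) Let $\pi\colon Z'\to Z$ be a high resolution containing $D$. The divisor $\Theta:=\pi^*(B_Z+M_Z)-M_{Z'}$ is anti-nef over $Z$, and $\pi_*\Theta=B_Z\geq0$. So $\Theta\geq0$ by the negativity lemma. Now use $K_{Z'}+B_{Z'}=\pi^*K_Z+\Theta$.

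(3) Choose a klt pair $(Z,\Delta_0)$ such that $H:=-(K_Z+\Delta_0)$ is ample. Let $\pi\colon Z'\to Z$ be a high log resolution containing $\mathcal S$, and write $K_{Z'}+\Delta_0'=\pi^*(K_Z+\Delta_0)$. For rational $0<\epsilon<1$, the divisor $(1-\epsilon)M_{Z'}+\frac\epsilon2\pi^*H$ is nef and big. Hence it is $\Qq$-linearly equivalent to some $R\geq0$ such that
$$\left(Z',\Delta':=(1-\epsilon)B_{Z'}+\epsilon\Delta_0'+R\right)$$
is sub-klt. We have $K_{Z'}+\Delta'\sim_\Qq-\frac\epsilon2\pi^*H$. Therefore $(Z,\Delta:=\pi_*\Delta')$ is klt and $-(K_Z+\Delta)$ is ample. For small $\epsilon$ we have $a(D,Z,\Delta)<1$ for all $D\in\mathcal S$.

These properties persist when we average $\Delta$ over $G$. Apply \cite[Corollary 1.4.3]{BCHM10} to the quotient pair and normalize in $\Cc(Z)$ to get $Y$. The crepant boundary on $Y$ is effective, so $Y$ is of Fano type.
\end{proof}

\section{Equivariant towers}\label{sec: towers}

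In this section we decompose a $G$-pair into fibrations on which the action of $G$ is easy to describe. Towers of this kind are due to Moraga \cite{Mor24}, and the use of boundedness of Fano varieties to study finite groups goes back to \cite{PS16}. We give a full construction, because we need the exact relation between the tower and the regularity.

\begin{defn}
A \emph{tower} is a sequence of equivariant contractions
$$X=Z_0\to Z_1\to\dots\to Z_j,$$
where $(X,B)$ is a $G$-pair. The \emph{kernel} of the step $Z_i\to Z_{i+1}$ is the kernel of $G_{Z_i}\to G_{Z_{i+1}}$. The step is \emph{toric} if $\Cc(Z_i)=\Cc(Z_{i+1})(y)$ for a transcendental element $y$ such that the places $y=0$ and $y=\infty$ are both $G$-invariant lc places.
\end{defn}

These notions depend only on the function fields. The kernel of a toric step acts on a projective line and fixes $0$ and $\infty$, so it is cyclic.

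\subsection{Modifying a tower}

We first show that the bottom of a tower may be changed, provided that only lc places are extracted.

\begin{lem}\label{lem: modify}
Let $X=Z_0\to\dots\to Z_j$ be a tower and let $Z_j\dashrightarrow Z_j'$ be an equivariant birational map that extracts only lc places. Then there is a tower $X'=Z_0'\to\dots\to Z_j'$ with the same function fields, where $(X',B')$ is a model of $(X,B)$.
\end{lem}
\begin{proof}
We use induction on $j$. If $j=0$, then $B'\geq0$. By Lemma \ref{lem: base}(3), $Z_0'$ is obtained from a Fano type variety by a birational map that extracts no divisor, so it is of Fano type.

Let $j>0$. Each divisor extracted by $Z_j\dashrightarrow Z_j'$ is the restriction of an lc place over $X$, and hence of an lc place over $Z_{j-1}$. Use Lemma \ref{lem: base}(3) to find $Y\to Z_{j-1}$ on which the orbits of these places are divisors. Then every prime divisor of $Z_j'$ is dominated by a prime divisor of $Y$.

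Let $H$ be the pullback to $Z_j'$ of a general very ample divisor on $Z_j'/G$, and let $M$ be its pullback under $Y\dashrightarrow Z_j'$. The divisor $M$ is invariant, mobile, and vertical over $Z_j$. A section of $lM$ is therefore a rational function on $Z_j$. By the previous paragraph,
$$H^0(Y,lM)=H^0(Z_j',lH)\quad\text{for all }l\geq0.$$
So an equivariant $M$-MMP gives a model $Z_{j-1}'$ with a contraction onto $Z_j'$. The map $Z_{j-1}\dashrightarrow Z_{j-1}'$ extracts only lc places, and the induction hypothesis applies.
\end{proof}

The next lemma turns certain rational $\Pp^1$-fibrations into morphisms.

\begin{lem}\label{lem: p1 fibration}
Let $Z$ be the bottom of a tower. Let $K\subset\Cc(Z)$ be a $G$-stable subfield such that $\Cc(Z)=K(y)$ with $y$ transcendental over $K$. Assume that:
\begin{enumerate}
\item the places $y=0$ and $y=\infty$ of $K(y)/K$ are $G$-invariant lc places, and
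\item every other place of $K(y)/K$ is a prime divisor on $Z$.
\end{enumerate}
Then there is an equivariant birational map $Z\dashrightarrow Z'$ that extracts only lc places, and an equivariant contraction $Z'\to S$ with $\Cc(S)=K$.
\end{lem}
\begin{proof}
By Lemma \ref{lem: base}(3) there is $Y\to Z$ on which the two places in (1) are divisors. Then $\Pp^1_K\to Y$ induces an isomorphism on every local ring. After spreading out, $Y$ contains a $G$-stable open subset $V\cong\Pp^1\times S^\circ$, where $S^\circ$ is affine with function field $K$. Let $P$ be the reduced divisorial part of $Y\setminus V$. Then
$$\bigcup_{l\geq0}H^0(Y,lP)=H^0(V,\mathcal O_V)=H^0(S^\circ,\mathcal O_{S^\circ}).$$
Let $Z'$ be the output of an equivariant $P$-MMP, and let $S$ be the ample model of $P$.
\end{proof}

\subsection{Large kernels}

The following dichotomy is the inductive step in the construction of the tower. Its proof uses the classical device of taking the logarithm of a group element that is close to the identity.

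\begin{prop}\label{prop: dichotomy}
There is a constant $C_0=C_0(n,N)$ with the following property. Let $Z$ be the bottom of a tower on a $G$-pair of index $N$ and dimension at most $n$, and assume that $\dim Z>0$. Then there is an equivariant birational map $Z\dashrightarrow Z'$ that extracts only lc places, and an equivariant contraction $Z'\to W$ with $\dim W<\dim Z$, which is toric or has kernel of order at most $C_0$.
\end{prop}
\begin{proof}
Let $q$ be as in Lemma \ref{lem: base}. By Lemma \ref{lem: modify}, we may replace $Z$ by any equivariant model that extracts only lc places.

\medskip
\noindent\textbf{Step 1.} \emph{A fibration with bounded fibers.}
We may assume that $Z$ is $G\Qq$-factorial, hence klt. There are finitely many exceptional divisors $D$ over $Z$ with $a(D,Z,0)<\frac1q$ \cite[Proposition 2.36]{KM98}. They are lc places by Lemma \ref{lem: base}(1)(2). After extracting them, $Z$ is $\frac1q$-lc. After an equivariant $K_Z$-MMP, $Z$ is still $\frac1q$-lc and has an equivariant Mori fiber space structure $Z\to W$.

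Let $F$ be the generic fiber, defined over $\kk:=\Cc(W)$. By \cite[Theorem 1.1]{Bir21}, the geometric generic fiber belongs to a bounded family. Hence there are positive integers $\ell,d$, depending only on $n$ and $q$, such that:
\begin{itemize}
\item $-\ell K_F$ is Cartier and very ample,
\item $V:=H^0(F,-\ell K_F)$ has dimension at most $d$ over $\kk$, and
\item the homogeneous ideal of $F$ in $\Pp(V)$ is generated in degrees at most $d$.
\end{itemize}
Put $C_0:=(2dq)^d$ and let $G_0$ be the kernel of $Z\to W$. We may assume that $|G_0|>C_0$.

\medskip
\noindent\textbf{Step 2.} \emph{A one-parameter subgroup.}
The group $G_Z$ acts semilinearly on $V$, and $G_0$ acts linearly and faithfully. Write $V=\bigoplus V_\chi$, where $\chi$ runs over the characters $G_0\to\Cc^*$ that occur. Each $V_\chi$ is $G$-stable because $G$ is abelian. These characters embed $G_0$ into a product of at most $d$ circles. By the pigeonhole principle there is $1\neq g\in G_0$ such that
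$$\chi(g)=\exp(2\pi\sqrt{-1}\,\theta_\chi)\quad\text{with}\quad|\theta_\chi|<\frac1{2dq}\quad\text{for all }\chi.$$
Let $e$ be the order of $g$, and give $V_\chi$ the integer weight $u_\chi:=e\theta_\chi$.

A monomial of degree at most $d$ has weight in the interval $(-\frac e2,\frac e2)$, so its weight is determined by its $g$-eigenvalue. The ideal of $F$ is $g$-stable, and is therefore homogeneous for the weights. We obtain a $\Gm$-action on $F$ which commutes with $G$ and contains $g$.

Let $K\subset\Cc(Z)$ be the field of invariants and let $y$ be a semi-invariant function of the least positive weight $\kappa$. Then $\Cc(Z)=K(y)$, and both $K$ and $Ky$ are $G$-stable. So the places $D_0$ and $D_\infty$ given by $y=0$ and $y=\infty$ are $G$-invariant. Since $g$ acts trivially on $K$, it lies in their inertia groups. A suitable $\Gm$-stable affine open subset of $F$ has the form $\Spec R[y,y^{-1}]$, where $R$ has fraction field $K$. Hence all other places of $K(y)/K$ are prime divisors on $Z$.

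\medskip
\noindent\textbf{Step 3.} \emph{$D_0$ and $D_\infty$ are lc places.}
Let $\varphi\colon\Pp^1_K\to F$ be the natural morphism. By Step 2,
$$\varphi^*K_F\sim_\Qq K_{\Pp^1_K}+(1-a(D_0,Z,0))D_0+(1-a(D_\infty,Z,0))D_\infty.$$
The quotient of non-zero elements of $V_\chi$ and $V_{\chi'}$ belongs to $Ky^{(u_\chi-u_{\chi'})/\kappa}$. Thus $\varphi$ is given by monomials in $y$, and
$$a(D_0,Z,0)+a(D_\infty,Z,0)=\deg\varphi^*(-K_F)=\frac{\max u_\chi-\min u_\chi}{\kappa\ell}<\frac eq.$$
By Lemma \ref{lem: base}(1)(2), $a(D_0)=a(D_\infty)=0$. Lemma \ref{lem: p1 fibration} now provides a toric step.
\end{proof}

\subsection{Towers and regularity}

We now count the toric steps. Part (3) below is the reason why tori can be lifted when the regularity is minimal.

\begin{prop}\label{prop: tower}
Let $(X,B)$ be a $G$-pair of index $N$ and dimension at most $n$, and put $r:=\reg(X,B)+1$. After replacing $(X,B)$ by a model, there is a tower $X=Z_0\to\dots\to Z_s=\Spec\Cc$ whose number $t$ of toric steps satisfies the following.
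\begin{enumerate}
\item $i_t(G_X)\leq C_0^n$.
\item $t\leq r$.
\item If $t=r\geq1$ and $Z_j\to Z_{j+1}$ is the first toric step, then no lc center of $(X,B)$ dominates $Z_j$.
\end{enumerate}
\end{prop}
\begin{proof}
Apply Proposition \ref{prop: dichotomy} and Lemma \ref{lem: modify} repeatedly. We get a tower with $s\leq n$ steps, each of which is toric or has kernel of order at most $C_0$. Then (1) follows from \eqref{eq: index}.

Let $Z_{j_i}\to Z_{j_i+1}$, with $j_1<\dots<j_t$, be the toric steps. The generic fiber of each of them is a projective line, so the place $y=0$ is a prime divisor $D_i\subset Z_{j_i}$ which dominates $Z_{j_i+1}$. Let $(Y,B_Y)$ be a dlt modification of $(X,B)$. Each $D_i$ is the image of an lc center of $(Y,B_Y)$.

We may assume that $t\geq1$. Let $V_0$ be an lc center of $(Y,B_Y)$ that dominates $Z_{j_1}$ if there is one, and let $V_0:=Y$ otherwise. Suppose that $V_{i-1}$ is defined and dominates $Z_{j_i}$. By Theorem \ref{thm: quoted}(5), it contains an lc center $V_i$ with image $D_i$. Then $V_i\subsetneq V_{i-1}$, and $V_i$ dominates $Z_{j_{i+1}}$ if $i<t$.

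Thus $V_t$ has codimension at least $t$, and at least $t+1$ if $V_0\neq Y$. An lc center of the dlt pair $(Y,B_Y)$ has codimension at most $r$. This proves (2) and (3).
\end{proof}

\section{Torus actions}\label{sec: torus}

Here we prove Theorem \ref{thm: product} by splitting off one copy of $(\Pp^1,\Sigma)$ at a time. The splitting is provided by the next proposition. Step 2 of its proof is close in spirit to Ambro's treatment of fibrations with trivial discriminant and moduli parts \cite[Theorem 4.7]{Amb05}.

\begin{prop}\label{prop: lift}
Assume that:
\begin{enumerate}
\item $(X,B)$ is a $G$-pair of index $N$.
\item $X\to Z\to W$ is a tower whose second step is toric.
\item No lc center of $(X,B)$ dominates $Z$.
\end{enumerate}
Then there is a $G$-pair $(S,B_S)$ of index $N$ and an equivariant crepant birational map
$$(X,B)\dashrightarrow(\Pp^1,\Sigma)\times(S,B_S),$$
where $G$ acts factorwise and acts on $\Pp^1$ through a character.
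\end{prop}
\begin{proof}
Put $L:=\Cc(X)$ and $\kk:=\Cc(W)$, and write $\Cc(Z)=\kk(x)$ as in the definition of a toric step. Let $\kb$ be an algebraic closure of $\kk$. It is isomorphic to $\Cc$ as a field, so Theorem \ref{thm: quoted} applies over $\kb$.

Let $(\overline X,\overline B)$ be the geometric generic fiber over $W$. It is a Calabi--Yau pair with function field $\overline L=L\otimes_\kk\kb$, and $x$ defines a contraction $f\colon\overline X\to\Pp^1$ with klt generic fiber. Dividing $\omega$ by the $N$-th power of a rational top form on $W$ gives a form $\overline\omega$ on $\overline X$ with divisor $-N\overline B$.

\medskip
\noindent\textbf{Step 1.} \emph{The fibration $f$ is isotrivial.}
The discriminant of $f$ is effective and contains $\Sigma$. The moduli part is nef, and their degrees add up to $2$. So the discriminant equals $\Sigma$ and the moduli part has degree $0$. By Theorem \ref{thm: quoted}(3), there is a Galois cover $T\to\Pp^1$, with group $\Gamma$, over which the generic fiber becomes a constant klt Calabi--Yau pair $(F,B_F)$. We allow $F$ to be a point.

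Since $F$ is of Fano type, $H^1(F,\mathcal O_F)=0$ and $\Aut^0(F)$ is linear. By Theorem \ref{thm: quoted}(4),
\begin{equation}\label{eq: rigid}
\Aut^0(F,B_F)=\{1\}.
\end{equation}
The descent datum is therefore a homomorphism $\Gamma\to\Aut(F,B_F)$. Dividing $T$ by its kernel, we may assume that $\Gamma$ acts faithfully on $F$. Then $\overline X$ and $(F\times T)/\Gamma$ are isomorphic over a dense open subset of $\Pp^1$.

The pullback of $\overline\omega$ to $F\times T$ has divisor $-NB_F$ on the generic fiber over $T$. Hence it equals $\omega_F\otimes\omega_T$, where $\ddiv\omega_F=-NB_F$ and $\omega_T$ is a rational $N$-canonical form on $T$. Write $-\frac1N\ddiv\omega_T=\sum\beta_{c'}c'$.

\medskip
\noindent\textbf{Step 2.} \emph{The cover $T\to\Pp^1$ is unramified over $\Gm$.}
Fix $c\in\kb^*$ and let $e$ be the ramification index over $c$. Let $v$ be a divisorial valuation of $\kb(F\times T)$ with $v(x-c)=1$, and let $c'\in T$ be its center. The pair $(F\times T,B_F\times T+F\times c')$ is plt. If $A'$ is its log discrepancy function, then
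$$A(v)=A'(v)+\frac{1-\beta_{c'}}e\geq\frac{1-\beta_{c'}}e,$$
with equality exactly when $v=\frac1e\ord_{F\times c'}$. The points over $c$ are conjugate under $\Gamma$. So, among the divisorial valuations of $\overline L$ that take the value $1$ on $x-c$, the function $A$ has a unique minimizer, namely
$$v_c:=\tfrac1e\ord_{F\times c'}\big|_{\overline L}.$$
The minimum equals $1$, because the discriminant vanishes at $c$.

Let $E$ be a component of $f^{-1}(c)$, with multiplicity $\mu$. Since $\overline B\geq0$, we have $A(\frac1\mu\ord_E)\leq\frac1\mu$. Therefore $\mu=1$ and
\begin{equation}\label{eq: fiber}
\ord_E=v_c.
\end{equation}
On the other hand, $\Gamma$ acts faithfully on $F$, so $F\times c'$ has trivial inertia group. Thus $v_c$ has value group $\frac1e\Zz$. It follows that $e=1$, and then $\beta_{c'}=0$.

Consequently $T=\Pp^1$, with a coordinate $s$ such that $x=s^p$, and $\Gamma$ is cyclic of order $p$. We have $\beta_0+\beta_\infty=2$, and $\beta_0,\beta_\infty\leq1$ by log canonicity. After rescaling $\omega_F$, we get $\omega_T=(ds/s)^{\otimes N}$.

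\medskip
\noindent\textbf{Step 3.} \emph{Descent.}
The vector field $s\partial_s$ on $F\times T$ is $\Gamma$-invariant, so it induces a $\kb$-derivation $\xi$ of $\overline L$. It has the following properties:
\begin{itemize}
\item $\xi(x)=px$.
\item On the generic fiber of $f$, it preserves the structure sheaf and the ideal of $\Supp\overline B$.
\end{itemize}
The difference of two $\kb$-derivations with these properties is a vector field on the generic fiber which is tangent to the boundary. It vanishes by \eqref{eq: rigid}. So these properties determine $\xi$.

It follows that $\xi$ commutes with $\operatorname{Gal}(\kb/\kk)$, and so it restricts to a $\kk$-derivation of $L$. Each $g\in G$ preserves $\kk$, the line $\kk x$, the morphism $X\to Z$, and $B$. Hence the $\kb$-linear extension of $g\xi g^{-1}$ has the same two properties, and $\xi$ commutes with $G$.

Put $L_j:=\{h\in L\mid\xi(h)=jh\}$, and define $\overline L_j$ in the same way. Then $\overline L_j=L_j\otimes_\kk\kb$ and $\overline L_0=\kb(F)^\Gamma$. As $\Gamma$ acts faithfully on $F$, there is $h\in\kb(F)^*$ such that $hs$ is $\Gamma$-invariant. We have $\overline L_1=\overline L_0\cdot hs$ and $\overline L=\overline L_0(hs)$.

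Thus $L_1$ is a non-zero representation of $G$, and we may choose an eigenvector $y\in L_1$. Then $L=L_0(y)$, since this holds after tensoring with $\kb$.

Since $y/s\in\kb(F)$, the pullback of $\overline\omega$ equals $\omega_F\otimes(dy/y)^{\otimes N}$. Let $\eta$ be a non-zero top form of $L_0/\Cc$. The ratio of $\omega$ and $(\eta\wedge dy/y)^{\otimes N}$ then lies in $\kb(F)\cap L=L_0$. That is,
\begin{equation}\label{eq: product form}
\omega=\omega_0\otimes(dy/y)^{\otimes N}
\end{equation}
for an $N$-canonical form $\omega_0$ of $L_0$. The form $\omega_0$ is $G$-invariant because $\omega$ and $dy/y$ are.

\medskip
\noindent\textbf{Step 4.} \emph{A Fano type model of $L_0$.}
By \eqref{eq: product form}, the places $y=0$ and $y=\infty$ of $L/L_0$ are $G$-invariant lc places. Let $w$ be any other place of $L/L_0$. An extension of $w$ to $\kb(F)(s)$ is trivial on $\kb(F)$ and has value $0$ on $s$. So it is given by a prime divisor $P\subset F\times\Gm$.

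If $P$ dominates $\Gm$, then its image is a prime divisor on the generic fiber of $f$. Otherwise $P=F\times c'$, and by \eqref{eq: fiber} it corresponds to a component of a fiber of $f$. In both cases we get a prime divisor on $\overline X$. Hence $w$ is a prime divisor on $X$.

By Lemmas \ref{lem: p1 fibration} and \ref{lem: modify}, some model of $(X,B)$ has an equivariant contraction onto a variety $S$ with $\Cc(S)=L_0$. In particular, $S$ is of Fano type. Put $B_S:=-\frac1N\ddiv\omega_0$. By \eqref{eq: product form}, $(X,B)$ is crepant to $(\Pp^1,\Sigma)\times(S,B_S)$. Hence $(S,B_S)$ is lc and $B_S$ is the discriminant of the contraction. So $B_S\geq0$, and $(S,B_S)$ is a $G$-pair of index $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: product}]
By Lemma \ref{lem: invariant form}, after changing $N$ we may assume that $(X,B)$ is a $G$-pair of index $N$. Put $C:=C_0(n,N)^n$. We prove the following statement by induction on $r$. Let $(X,B)$ be a $G$-pair of index $N$, dimension at most $n$, and regularity $r-1$. If $r=0$ or $i_{r-1}(G_X)>C$, then there is a decomposition that satisfies (1), (2), and $|G_S|\leq C$.

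Take the tower of Proposition \ref{prop: tower}. If $r=0$, then $t=0$ and $|G_X|\leq C$, so we may take $S=X$.

Let $r\geq1$. Since $i_t(G_X)\leq C<i_{r-1}(G_X)$, we have $t\geq r$, and hence $t=r$. By Proposition \ref{prop: tower}(3), we may apply Proposition \ref{prop: lift} to the first toric step. Thus $(X,B)$ is equivariantly crepant to $(\Pp^1,\Sigma)\times(S_1,B_1)$, where $(S_1,B_1)$ is a $G$-pair of index $N$ and regularity $r-2$. The kernel of $G_X\to G_{S_1}$ is cyclic. If $r\geq2$, then \eqref{eq: index} gives
$$i_{r-2}(G_{S_1})\geq i_{r-1}(G_X)>C.$$
So the induction hypothesis applies to $(S_1,B_1)$, and the statement follows.

In the situation of the theorem $G=G_X$. The kernel of $G\to G_S$ has index at most $C$ and acts faithfully on $(\Pp^1)^r$ through characters. This gives (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: complete regularity}]
There is a $G$-invariant Calabi--Yau pair $(X,B)$ with $N(K_X+B)\sim0$, where $N$ depends only on $n$. This is the boundedness of complements \cite[Theorem 1.7]{Bir19} applied on $X/G$; see \cite[Section 2.2]{Mor20a}.

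Let $r:=\reg(X,B)+1$ and let $C$ be the constant of the previous proof. By Proposition \ref{prop: tower}, $i_r(G)\leq C<m=i_{k-1}(G)$, so $r\geq k$. If $r>k$, then (1) holds. If $r=k$, then Theorem \ref{thm: product} gives (2).
\end{proof}

\section{Non-ruled Fano varieties}\label{sec: nonruled}

It remains to prove Theorem \ref{thm: nonruled}. We need a special case of Sarkisov's theorem on conic bundles \cite{Sar82}. Our conic fibrations are not standard, so we include the argument, phrased in terms of the minimal model program.

\begin{prop}\label{prop: sarkisov}
Let $n\geq3$ and let $W\to\Pp^{n-1}$ be a contraction whose generic fiber is a smooth conic. Assume that the Brauer class of this conic is ramified along a smooth hypersurface $\Delta$ of degree at least $4n$. Then $W$ is not ruled.
\end{prop}
\begin{proof}
Suppose that $W$ is ruled. After blowing up, $W$ is smooth and has a contraction $\rho\colon W\to Y$ with generic fiber $\Pp^1_{\Cc(Y)}$. Let $H$ be the pullback of a very ample divisor on $Y$. If $H$ had degree $0$ on a general conic, then $\Cc(Y)=\Cc(\Pp^{n-1})$ inside $\Cc(W)$ and the generic conic would be split. This is impossible, since its class is ramified.

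So we may choose a general $H_1\in|3H|$ and a rational number $0<c<1$ such that $K_W+D$ has degree $0$ on a general conic, where $D:=cH_1$. The divisor $H_1$ is smooth and irreducible, so $(W,D)$ is terminal.

By \cite{BCHM10}, a $(K_W+D)$-MMP over $\Pp^{n-1}$ ends with a good minimal model. This model is terminal, because $D$ is horizontal and is not contracted. Its ample model $S_0$ is birational to $\Pp^{n-1}$. Now run a $K$-MMP over $S_0$; its steps are $(K+D)$-trivial. We obtain a terminal Mori fiber space $\pi\colon V\to S$ and a birational morphism $\sigma\colon S\to\Pp^{n-1}$ such that
$$K_V+D_V\sim_\Qq\pi^*M$$
for a $\Qq$-Cartier divisor $M$ on $S$.

The variety $V$ is smooth in codimension $2$. Hence, outside a subset of codimension at least $2$ in $S$, the morphism $\pi$ is a conic bundle with smooth base and smooth total space. We compute over this open set. There $V$ is a divisor of class $2\tau+\Lambda$ in a $\Pp^2$-bundle $\Pp(\mathcal E)$, where $\tau$ is the tautological class and $\Lambda$ comes from $S$. We have $K_{V/S}=-\tau+c_1(\mathcal E)+\Lambda$, and so
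$$\pi_*(K_{V/S}^2)=-(2c_1(\mathcal E)+3\Lambda)=-\Delta_S,$$
where $\Delta_S$ is the degeneration divisor. As $D_V\sim_\Qq\pi^*(M-K_S)-K_{V/S}$, we get
$$\pi_*(D_V^2)\sim_\Qq4M-(4K_S+\Delta_S).$$

The class on the left is effective, because a multiple of $D_V$ is mobile. The divisor $\Delta_S$ contains the strict transform of $\Delta$, and $(\Pp^{n-1},\frac14\Delta)$ is canonical. Therefore
$$4K_S+\Delta_S\geq\sigma^*(4K_{\Pp^{n-1}}+\Delta),$$
and the right-hand side is linearly equivalent to an effective divisor. It follows that $M$, and hence $K_W+D$, is $\Qq$-linearly equivalent to an effective divisor. But $K_W+D$ has degree $-2$ on a general fiber of $\rho$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: nonruled}]
Write $X:=X_{n,m}$ and $b:=t_0^m+\dots+t_{n-1}^m$.

(1) At a singular point of the affine cone over $X$ we have
$$t_0x=t_1y=0,\qquad x^2=mt_0^{m-1},\qquad y^2=mt_1^{m-1},\qquad t_2=\dots=t_{n-1}=0.$$
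The origin is the only solution, so $X$ is quasi-smooth. In particular it has quotient singularities and is klt. The singular locus of $\Pp(1^n,e,e)$ is the line $\{t_0=\dots=t_{n-1}=0\}$, which has codimension $n-1\geq2$ in $X$. So $X$ is well-formed, and adjunction gives
$$\mathcal O_X(-K_X)\cong\mathcal O_X(n+2e-m)=\mathcal O_X(n-1).$$

(2) Assume first that $k\leq n-2$. Put $h:=n-k\geq2$, and let $Q$ be a general form of degree $2(h-1)$ in $t_0,\dots,t_{h-1}$. Let $G$ be the group that multiplies $t_h,\dots,t_{n-1}$ by $m$-th roots of unity.

If $k=n-1$, put $h:=2$ and $Q:=t_0t_1$. In this case let $G$ be generated by the same scalings together with
$$(t_1,y)\mapsto(\zeta t_1,\zeta^ey),\qquad\zeta^m=1.$$
These maps preserve the equation because $1+2e=m$. In both cases $G\cong(\Zz/m)^k$. It acts faithfully on $X$, as it does so on the functions $t_i/t_0$.

Define
$$B:=\tfrac12\ddiv\left(Q\,t_h^2\cdots t_{n-1}^2\right).$$
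The polynomial is a semi-invariant of degree $2(n-1)$. So $B$ is $G$-invariant and $2(K_X+B)\sim0$. On the chart $t_0=1$, the form with divisor $-2B$ is
$$\omega=\frac1{Q\,t_h^2\cdots t_{n-1}^2}\left(\frac{dt_1\wedge\dots\wedge dt_{n-1}\wedge dx}{t_1y}\right)^{\otimes2}.$$

Adjoin $s$ with $s^2=-t_1$ and put $u:=x+sy$. Then $x-sy=b/u$, so
$$\Cc(X)(s)=\Cc(s,t_2,\dots,t_{n-1},u).$$
Modulo $dt_1,\dots,dt_{n-1}$ we have $dx=sy\,du/u$. Hence, in this field,
$$\omega=-\frac{(dt_1\wedge\dots\wedge dt_{h-1})^{\otimes2}}{t_1Q}\otimes\left(\frac{dt_h}{t_h}\wedge\dots\wedge\frac{dt_{n-1}}{t_{n-1}}\wedge\frac{du}u\right)^{\otimes2}.$$
The right-hand side is defined over the subfield $\Cc(t_1,\dots,t_{n-1},u)$, where it gives the pair
$$\left(\Pp^{h-1},\tfrac12\ddiv(t_0t_1Q)\right)\times(\Pp^1,\Sigma)^{n-h+1}.$$
The first factor is klt if $k\leq n-2$, and it is $(\Pp^1,\Sigma)$ if $k=n-1$. In both cases the product is lc of regularity $k$. These properties do not change under finite extensions, so $(X,B)$ is lc and $\reg(X,B)=k$.

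(3) The generic fiber of the projection $X\dashrightarrow\Pp^{n-1}$ is birational to the conic $x^2+t_1y^2=bz^2$, where we set $t_0=1$. Its Brauer class is the quaternion algebra $(-t_1,b)$. The Fermat hypersurface $\Delta:=\{b=0\}$ is smooth and irreducible of degree $m>4n$, and the residue of the algebra along $\Delta$ is the class of $-t_1$. This is not a square in $\Cc(\Delta)$, because $t_1$ has a simple zero along a divisor of $\Delta$. By Proposition \ref{prop: sarkisov}, $X$ is not ruled.
\end{proof}

\begin{rem}
There are smooth examples as well. Consider the hypersurface $Y=\{t_0x^2+t_1y^2=bz^2\}$ in the $\Pp^2$-bundle over $\Pp^{n-1}$ that resolves $\Pp(1^n,e,e)$. It is smooth because $\{t_0t_1b=0\}$ has simple normal crossings. The exceptional divisor $\{z=0\}$ of $Y\to X_{n,m}$ has log discrepancy $\frac{n-1}e<1$. So $Y$ is a smooth non-ruled Fano type variety with a faithful action of $(\Zz/m)^{n-1}$.
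\end{rem}

\end{document}
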